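# An asymptotically unbiased temporal surrogate of spatial turbulent statistics: the Taylor hypothesis from the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between the record of one probe and the spatial structure functions is derived from the Navier–Stokes equations, for stationary, homogeneous, isotropic turbulence carried by a mean wind $V$. The only quantitative inputs are bounds on equal-time moments. No frozen pattern, decay law, or independence of large and small scales is assumed. The findings are these: (i) Time increments taken over the lag $R/|u|$ and weighted by $V^2u_\parallel/|u|^3$ reproduce the spatial structure functions of every order $p\ge2$ with $\zeta_{2p}>\zeta_p$, amplitudes included. The relative error vanishes as a power of $R/L$ at finite turbulence intensity, provided the fluctuations stay below the wind speed. (ii) At second order the error is $O(\varepsilon R/V)$ down to the Kolmogorov scale, and this order is attained. (iii) The standard Taylor surrogate has the correct asymptotic exponents for any nonzero wind. (iv) No advection velocity built from the mean wind and the rms velocity gives the correct amplitudes for all such flows.

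## 1. Introduction

Much of what is known about small-scale turbulence comes from time series, which are converted into spatial records by Taylor's hypothesis [1]. The conversion is justified when the mean wind is overwhelmingly strong. In practice the fluctuations are often a sizeable fraction of the wind, and one needs to know what the converted record measures.

L'vov, Pomyalov and Procaccia [2] studied this question in a soluble linear model. A field with a prescribed spectrum and lifetime is swept by an independent Gaussian velocity of rms component $v_T$. They found a systematic error in the apparent second-order exponent, controlled by the ratio of the sweeping time to the lifetime. They also proposed the advection velocity $V_{\rm ad}=[V^2+(bv_T)^2]^{1/2}$, with a fitted constant $b$. They turned to a model because the comparison could not be made from the Navier–Stokes equations. The aim of this paper is to make that comparison, at all orders, and to find a conversion that needs no fitted constant.

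Earlier work follows three lines.

- The corrections of Lumley and his successors [3–7] treat the sweeping velocity as independent of the small scales, although the two are correlated in real flows [8]. The elliptic model [9] rests on an assumed form of the space-time correlation.
- The local Taylor hypothesis [10] and the convection record [11] replace the mean wind by a running or instantaneous velocity. The lag used below comes from this idea. These methods are supported by experiment and simulation, not by error bounds.
- Isett [12], Colombo, De Rosa and Forcella [13], and Chang [14] proved from the equations of motion that spatial regularity implies temporal regularity. These are upper bounds on time increments and do not identify their statistics.

To our knowledge, neither the weight introduced here nor a proof that a single-probe surrogate converges at finite intensity has appeared before.

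In Sect. 2 we state the assumptions and define the surrogate, Eq. (5). In Sect. 3 we derive an exact balance on the space-time cone sampled by the probe. It gives the second-order error, Eq. (15). In the same section we assess the standard hypothesis. Section 4 contains the main result, Eq. (23), which covers all orders and all longitudinal and transverse components. It yields a four-fifths law for a single probe. Section 5 summarizes the results and their limits.

## 2. The setting

### 2.1 Preliminaries

Let $w(x,t)$ be the turbulent velocity in the frame of the mean wind $Ve$, where $|e|=1$. A probe at rest in the laboratory records the vector

$$u(t)=Ve+w(-Vte,t).\tag{1}$$

We write $\Delta_hw=w(x+h,t)-w(x,t)$ and $\|X\|_m=\langle|X|^m\rangle^{1/m}$. The usual structure functions are

$$S_p(R)=\langle|\Delta_hw|^p\rangle\quad(|h|=R),\qquad T_p(\tau)=\langle|u(t+\tau)-u(t)|^p\rangle .$$

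The standard hypothesis identifies $T_p(R/V_{\rm ad})$ with $S_p(R)$. We use units in which the outer scale $L$ and a typical fluctuation $v$ are equal to one.

### 2.2 Basic equations

#### 2.2.1 Equation of motion

The velocity obeys

$$Dw\equiv(\partial_t+w\cdot\nabla)w=-\nabla P+\nu\nabla^2w+f,\qquad\nabla\cdot w=\nabla\cdot f=0,\tag{2}$$

with $\nu\ge0$. The ensemble of $(w,f)$ is stationary, homogeneous and isotropic. The fields are smooth, and they and their derivatives have finite moments. The size of the derivative moments enters only through the dissipation $\varepsilon=\nu\langle|\nabla w|^2\rangle$. A spatially uniform pressure gradient is counted as part of $f$. Thus $\nabla P$ is given by the Newtonian solution of $\nabla^2P=-\partial_i\partial_j(w_iw_j)$.

#### 2.2.2 Statistical description

We say that condition $(A_m)$ holds with exponent $0<\alpha_m<1$ if

$$\big\|(1+|w|)\,\Delta_hw\big\|_m\le A|h|^{\alpha_m}\ \text{ for all }h,\qquad\|f\|_m\le A,\qquad\varepsilon\le A,\tag{3}$$

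where $A$ does not depend on $\nu$.

For uniformly bounded $w$, the first inequality is the familiar bound $S_m(R)\le CR^{\zeta_m}$, with $\alpha_m=\zeta_m/m$. If $w$ only has uniformly bounded moments, it follows by Hölder's inequality from the familiar bound at a slightly higher order. Anomalous exponents are allowed. Nothing is assumed about time correlations.

We take $V\ge1$. Weaker winds are covered by lowering the unit $v$, at the price of a larger $A$.

#### 2.2.3 Choice of the surrogate

Let $G(n,\delta)$ be a $C^2$ function of a unit vector $n$ and an increment $\delta$. We require it to be invariant under joint rotations and positively homogeneous of degree $p\ge2$ in $\delta$. Examples are $|\delta|^p$, $|n\cdot\delta|^p$, $(n\cdot\delta)^3$ and the transverse moments.

Fix $q<1$, and let $\chi$ be the indicator of the event $|w|\le qV$ at the first point of the increment. The spatial object is

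$$S_G(R)=\big\langle\chi\,G(n,\Delta_{Rn}w)\big\rangle,\tag{4}$$

which is independent of $n$. If the fluctuations never exceed $qV$, then $\chi\equiv1$ and (4) is the ordinary structure function.

Its surrogate is

$$T_G(R)=\left\langle\chi\,\frac{V^2u_\parallel}{|u|^3}\;G\!\left(-\frac{u}{|u|},\;u\Big(t+\frac{R}{|u|}\Big)-u(t)\right)\right\rangle,\tag{5}$$

where $u=u(t)$ and $u_\parallel=u\cdot e$. Every quantity in (5) is read from the probe.

The weight has a geometric meaning. The probe samples the separation along the instantaneous velocity. For fixed $w$ with $|w|<V$, the map $e\mapsto(Ve+w)/|Ve+w|$ covers the unit sphere once, and its Jacobian is $V^2u_\parallel/|u|^3$. The weight therefore makes the sampled direction uniform, whatever the correlation between $w$ and the small scales.

We compare (4) and (5) after binning in $R$. Let $g(R)=r^{-1}g_0(R/r)$, where $g_0$ is a smooth probability density supported in $[1,2]$. A bar denotes the average with $g$. Throughout,

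$$r\le1,\qquad\nu\le Vr,\qquad\tau_r\equiv r/V .$$

Constants $C$ may depend on $A$, the exponents, $G$, $q$ and $g_0$. They never depend on $\nu$, $V$ or $r$.

### 2.3 Estimates for filtered fields

The estimates of this subsection follow the methods of [15] and [12]. Let $K_\lambda$ be a smooth radial filter of unit mass supported in $|h|\le\lambda$. Put $w_\lambda=K_\lambda*w$ and $w'_\lambda=w-w_\lambda$. Writing each quantity as an integral over increments, we get from $(A_m)$

$$\|w'_\lambda\|_m+\lambda\|\nabla w_\lambda\|_m+\lambda\|w\cdot\nabla w_\lambda\|_m+\lambda^2\|\nabla^2w_\lambda\|_m\le C\lambda^{\alpha_m}.\tag{6}$$

Let $N_\lambda$ be the Newtonian potential of $K_\lambda$, so that $\nabla^2N_\lambda=K_\lambda$. It equals $-1/(4\pi|h|)$ for $|h|\ge\lambda$. Hence $|\nabla^3N_\lambda|\le C(\lambda+|h|)^{-4}$, and $\partial_\lambda N_\lambda$ is supported in $|h|\le\lambda$.

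With $\Delta=\Delta_{-h}w$, the filtered pressure gradient and the pressure in a band of scales are

$$\nabla P_\lambda=-\int\nabla\partial_i\partial_jN_\lambda\,\Delta_i\Delta_j\,dh,\qquad\pi_\lambda=\lambda\int\partial_i\partial_j\partial_\lambda N_\lambda\,\Delta_i\Delta_j\,dh .$$

Velocities may be replaced by increments here because the kernels have zero integral and $\nabla\cdot w=0$. The same replacement is possible in $\nabla\pi_\lambda=-\lambda\partial_\lambda\nabla P_\lambda$. We thus have

$$\nabla P=\nabla P_r+\int_0^r\nabla\pi_\lambda\,\frac{d\lambda}{\lambda}.\tag{7}$$

Filtering (2) gives

$$Dw_\lambda=Q_\lambda+\nu\nabla^2w_\lambda+f_\lambda,\qquad Q_\lambda=-\nabla P_\lambda-\int(\Delta\cdot\nabla K_\lambda)\,\Delta\,dh,\tag{8}$$

where $D$ still contains the unfiltered velocity.

Suppose that $\|\Delta_hw\|_{2m}^2\le C|h|^\theta$ for all $h$, with $m\ge1$ and $0<\theta<1$. Minkowski's inequality and the kernel bounds then give

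$$\|\pi_\lambda\|_m+\lambda\|\nabla\pi_\lambda\|_m+\lambda\|\nabla P_\lambda\|_m+\lambda\|Q_\lambda\|_m\le C\lambda^\theta.\tag{9}$$

Finally we need a bound on increments with a time lag. Since $|\Delta_hw|\le|w(x)|+|w(x+h)|$, condition $(A_m)$ permits $\theta=\alpha_m$ in (9). Equations (6), (8) and (9) give

$$\|\partial_tw_r\|_m\le C\big(r^{\alpha_m-1}+\nu r^{\alpha_m-2}+1\big).$$

We pass from $w(0,0)$ to $w(y,s)$ through $w_r(0,0)$, $w_r(y,0)$ and $w_r(y,s)$. The result is

$$\|w(y,s)-w(0,0)\|_m\le Cr^{\alpha_m}\qquad\text{for }|y|\le Cr,\ |s|\le C\tau_r.\tag{10}$$

## 3. The second-order structure function

### 3.1 Balance on the sampling cone

This subsection applies to every $G$. Define

$$a=w(0,0),\qquad\delta(y,s)=w(y,s)-a,\qquad\xi=y-sa,$$

$$H(\xi,\delta)=\frac{g(|\xi|)}{4\pi|\xi|^2}\,G\Big(\frac{\xi}{|\xi|},\delta\Big).$$

In each realization $a$ is a constant. With $D=\partial_s+w\cdot\nabla_y$ we therefore have $D\xi=\delta$. Also

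$$|\partial_\xi^j\partial_\delta^kH|\le Cr^{-3-j}|\delta|^{p-k},\qquad j+k\le2 .$$

By isotropy, (5) does not depend on $e$, so we may average it over $e$. Set $t=0$, $R=s|u|$ and $y=-Vse$. Then $\xi=-su$, $dy=V^3s^2\,ds\,de$ and $u_\parallel/V=1-a\cdot\hat y/V$, where $\hat y=y/|y|$. This gives, exactly,

$$\bar T_G=\Big\langle\chi\int_\Gamma\Big(1-\frac{a\cdot\hat y}{V}\Big)H\,dy\Big\rangle,\qquad\bar S_G=\Big\langle\chi\int_{s=0}H\,dy\Big\rangle.\tag{11}$$

Here $\Gamma$ is the cone $s=|y|/V$. The two statistics are integrals of the same function over the two boundaries of the region

$$\Omega=\{(y,s):0<s<|y|/V\}.$$

When $\chi=1$, the conditions $(y,s)\in\bar\Omega$ and $r\le|\xi|\le2r$ imply

$$\frac{r}{1+q}\le|y|\le\frac{2r}{1-q},\qquad s\le\frac{2\tau_r}{1-q}.$$

All integrands thus have compact support, inside a nonrandom set on which (10) holds.

For a vector field $X$ with such support, the divergence theorem at fixed $s$ gives

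$$\int_\Omega\nabla\cdot X\,dy\,ds=-\frac1V\int_\Gamma X\cdot\hat y\,dy.\tag{12}$$

For a density $\rho$ with such support we write $D\rho=\partial_s\rho+\nabla\cdot(w\rho)$ and obtain

$$\int_\Gamma\Big(1-\frac{a\cdot\hat y}{V}\Big)\rho\,dy-\int_{s=0}\rho\,dy=\int_\Omega D\rho\,dy\,ds+\frac1V\int_\Gamma\rho\,\delta\cdot\hat y\,dy.\tag{13}$$

The sweeping velocity $a$ does not appear as a factor on the right. This is why no independence assumption is needed.

We shall use one counting rule repeatedly. Suppose an integrand is bounded by $r^{-3}Y(y,s)$, and $\langle Y\rangle\le B$ on the nonrandom set above. Then its integral over $\Omega$ contributes at most $C\tau_rB$ on average. Its integral over $\Gamma$, with the prefactor $1/V$, contributes at most $C\tau_rB/r$.

### 3.2 Error of the surrogate

Take $G=|\delta|^2$, and assume only $(A_3)$ with Kolmogorov's exponent $\alpha_3=1/3$. Put $\varphi(\xi)=g(|\xi|)/(4\pi|\xi|^2)$ and $\rho=\varphi|\delta|^2$. Then

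$$D\rho=|\delta|^2\delta\cdot\nabla\varphi+2\varphi\,\delta\cdot(-\nabla P+\nu\nabla^2w+f).$$

Let $P'=\int_0^r\pi_\lambda\,d\lambda/\lambda$. We insert (7), use $2\delta\cdot\nabla^2w=\nabla^2|\delta|^2-2|\nabla w|^2$, and integrate by parts with (12). Equations (11) and (13) become

$$\bar T_G-\bar S_G=\Big\langle\chi\int_\Omega\big[J\cdot\nabla\varphi+2\varphi\,\delta\cdot(f-\nabla P_r)-2\nu\varphi|\nabla w|^2\big]\Big\rangle+\frac1V\Big\langle\chi\int_\Gamma\varphi\,J\cdot\hat y\Big\rangle,\tag{14}$$

where

$$J=(|\delta|^2+2P')\,\delta-\nu\nabla|\delta|^2 .$$

This is the local energy balance in the frame moving with velocity $a$ (cf. [16]), integrated over $\Omega$.

By (10), $\|\delta\|_3\le Cr^{1/3}$. By (9) with $m=3/2$ and $\theta=2/3$, we have $\|P'\|_{3/2}\le Cr^{2/3}$ and $\|\nabla P_r\|_{3/2}\le Cr^{-1/3}$. Moreover $\nu\|\nabla w\|_2=(\nu\varepsilon)^{1/2}$. Therefore

$$\langle|J|\rangle\le C(r+\nu^{1/2}r^{1/3}),\qquad\langle|\delta|\,|f-\nabla P_r|\rangle\le C .$$

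The counting rule bounds (14) by $C\tau_r(1+\nu^{1/2}r^{-2/3})$. Restoring units, and writing $\eta=L(\nu/vL)^{3/4}$ for the Kolmogorov scale, we have proved the following.

**Result 1.** *Under $(A_3)$ with $\alpha_3=1/3$, and for $G=|\delta|^2$,*

$$\boxed{\;|\bar T_G-\bar S_G|\le C\,\frac{v^3}{L}\,\frac rV\qquad\text{for }\eta\le r\le L.\;}\tag{15}$$

**Sharpness.** Fix the flow and $r$, multiply (13) by $V$, and let $V\to\infty$. The region $\Omega$ collapses onto $s=0$ with thickness $|y|/V$. Dominated convergence and one integration by parts give

$$\lim V(\bar T_G-\bar S_G)=\int|y|\,\varphi(y)\,\big\langle(\partial_s+a\cdot\nabla)|\delta|^2\big\rangle_{s=0}\,dy .$$

By stationarity and homogeneity, $\langle\partial_s|\delta|^2\rangle_{s=0}$ is odd in $y$, and $\langle(a+w)|\delta|^2\rangle_{s=0}$ is even in $y$. We write $a=\frac12(a+w)-\frac12\delta$ and use that $\varphi$ is radial. Only one term survives:

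$$\lim_{V\to\infty}V(\bar T_G-\bar S_G)=-\frac12\int|y|\,\varphi(y)\,\nabla_y\cdot\langle|\Delta_yw|^2\Delta_yw\rangle\,dy.\tag{16}$$

In the inertial range the four-thirds law states that this divergence equals $-4\varepsilon$ [17]. The limit is then $2\varepsilon\bar R$. Since $C$ in (15) is independent of $V$, the order of that bound cannot be improved.

One may also use a backward surrogate, replacing the arguments of $G$ in (5) by $u/|u|$ and $u(t-R/|u|)-u(t)$. All our estimates apply to it, with the cone $s=-|y|/V$, and (16) changes sign. The mean of the forward and backward surrogates therefore has no term of order $1/V$.

### 3.3 Assessment of the standard Taylor hypothesis

• *Exponents.* Let $p\ge1$ and $|h|=R$, and put $\tau=R/V$. Choose unit vectors $e_1,e_2$ with $h=V\tau(e_1-e_2)$. Then

$$w(h,0)-w(0,0)=[w(h,0)-w(h-V\tau e_1,\tau)]+[w(-V\tau e_2,\tau)-w(0,0)].$$

By homogeneity and isotropy, each bracket has norm $T_p(\tau)^{1/p}$. The triangle inequality gives a lower bound on $T_p$. Equation (10), which is of the type known from [12–14], gives an upper bound.

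**Result 2.** *Under $(A_p)$, for $\nu/V\le R\le1$,*

$$\boxed{\;2^{-p}S_p(R)\le T_p(R/V)\le CR^{p\alpha_p}.\;}\tag{17}$$

Suppose that $\alpha_p=\zeta_p/p$ and that $S_p(R)\ge cR^{\zeta_p}$ in the inertial range. Then $T_p(R/V)/S_p(R)$ lies between two positive constants, uniformly in the Reynolds number. The logarithmic slopes of the two functions between $R_1$ and $R_2$ differ by at most a constant divided by $\ln(R_2/R_1)$. Shifts of the exponent like those found in [2] are thus finite-range effects at every order. A nonzero wind is necessary, since a steady flow with $V=0$ has $T_p=0$.

• *Amplitudes.* Consider the steady Euler flow

$$w_0=n_1\psi(n_2\cdot x),\qquad\psi(x)=c\sum_{j=0}^{j_{\max}}k_j^{-1/3}\cos(k_jx+\theta_j),\qquad k_j=2^{j+U}.$$

Here $(n_1,n_2)$ is a uniformly random orthonormal pair, and $U\in[0,1]$ and the phases $\theta_j$ are independent and uniform. This ensemble satisfies (3) with $\alpha_m=1/3$ for all $m$, uniformly in $j_{\max}$. Its second-order structure function $S^0(R)$ is asymptotically proportional to $R^{2/3}$ for $2^{-j_{\max}}\ll R\ll1$.

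Let $a_0$ be an independent, isotropically oriented gust with $|a_0|=\sigma V$ and $\sigma<q$. Take $c$ small enough that $\chi\equiv1$. We form two ensembles of exact solutions, each with two equally likely branches:

$$\text{I}:\ \ w=w_0(x)\ \text{ or }\ w=a_0;\qquad\qquad\text{II}:\ \ w=a_0+w_0(x-a_0t)\ \text{ or }\ w=0 .$$

They have the same mean wind, the same rms velocity and the same law of spatial increments. However, $T_2^{\rm I}=\frac12S^0(V\tau)$, while $T_2^{\rm II}=\frac12\langle S^0(|Ve+a_0|\tau)\rangle$. In the scaling range,

$$\frac{T_2^{\rm II}}{T_2^{\rm I}}\to\frac{3\,[(1+\sigma)^{8/3}-(1-\sigma)^{8/3}]}{16\sigma}=1+\frac{5\sigma^2}{27}+\dots\tag{18}$$

No function $V_{\rm ad}(V,v_T)$ can be correct for both ensembles.

Resampling at equal steps of $\int|u|\,dt$, as in [11], is also biased when the records are pooled, because it weights each instant by $|u|/\langle|u|\rangle$. As $c\to0$ it returns $S_2/(1+\sigma^2/6)$ in ensemble I. The surrogate (5) is asymptotically exact in both ensembles, by (15).

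• *The parameter $b$.* The fitted values in [2] can be obtained in closed form. At zero wind and small scales, their model equates

$$\int_0^\infty k^{-5/3}\big(1-e^{-2(v_Tkt)^2}\big)dk=\tfrac32\Gamma(\tfrac23)(2v_T^2t^2)^{1/3}$$

with

$$\int_0^\infty k^{-5/3}\Big(1-\frac{\sin kR}{kR}\Big)dk=\tfrac9{20}\Gamma(\tfrac13)R^{2/3}.$$

Hence $b=\sqrt2\,[10\,\Gamma(2/3)/3\Gamma(1/3)]^{3/2}\approx3.09$. The longitudinal value is larger by $(11/9)^{3/2}$, giving $4.18$. These match the reported $3.1$ and $4.2$.

However, a Gaussian velocity with variance $v_T^2$ per component gives the factor $\exp[-(v_Tkt)^2/2]$, not $\exp[-2(v_Tkt)^2]$. With this normalization both values are halved, to $1.55$ and $2.09$.

## 4. The case of arbitrary order

### 4.1 Solution for a general structure function

Let $G$ be any function allowed in Sect. 2.2.3, of degree $p\ge2$. Assume $(A_p)$ and $(A_{2p})$. Write $\alpha=\alpha_p$ and $\beta=\alpha_{2p}$, and suppose that

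$$\beta\le\alpha<2\beta,\qquad\alpha+2\beta\le1.\tag{19}$$

For $\alpha_m=\zeta_m/m$, the two non-strict inequalities follow from the concavity of $\zeta_m$ and $\zeta_3=1$. The strict one says that $\zeta_{2p}>\zeta_p$. Equation (9) now holds with $m=p$ and $\theta=2\beta$.

Define

$$\gamma=2\beta-\alpha,\qquad\ell=\tau_r^{1/(1-\gamma)},\qquad E=r^{(p-2)\alpha}\ell^{2\alpha}.$$

The scale $\ell\le r$ is that of the eddies whose turnover time equals the sweeping time $\tau_r$. By (19),

$$\tau_r\,r^{(p-2)\alpha}\lambda^{\alpha+2\beta-1}\le E\qquad\text{for }\lambda\ge\ell,\tag{20}$$

with equality at $\lambda=\ell$.

For general $G$ the pressure term is not a divergence, so we filter. Put $\delta_\lambda=w_\lambda(y,s)-a$. For $\lambda\le r$ it obeys (10), by (6). As the density in (13) we take the first-order expansion of $H$ about the filtered field, a device borrowed from the relative entropy method [18]:

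$$\rho=H(\xi,\delta_\ell)+w'_\ell\cdot H_\delta(\xi,\delta_\ell).\tag{21}$$

Subscripts on $H$ denote derivatives. In $D\rho$ the two terms $\pm H_\delta\cdot Dw_\ell$ cancel, leaving

$$D\rho=\delta\cdot\partial_\xi\rho+w'_\ell\cdot H_{\delta\delta}\cdot\big(Q_\ell+f_\ell+\nu\nabla^2w_\ell\big)+H_\delta\cdot\big(f-\nabla P+\nu\nabla^2w\big).\tag{22}$$

All derivatives of $H$ here are evaluated at $(\xi,\delta_\ell)$. We now estimate each contribution to $\bar T_G-\bar S_G$ with the counting rule and Hölder's inequality. Let $M=|\delta|+|\delta_\ell|$, so that $|w'_\ell|\le M$.

• *Replacement of $H$ by $\rho$.* Taylor's formula gives $|H(\xi,\delta)-\rho|\le Cr^{-3}M^{p-2}|w'_\ell|^2$. The weight on $\Gamma$ in (11) lies between 0 and 2. Placing every factor in $L^p$, we find that the replacement costs at most $CE$ on each boundary.

• *Terms at the scale $r$.* We have

$$\langle M^{p+1}\rangle\le\|M\|_p^{p-1}\|M\|_{2p}^2\le Cr^{(p-1)\alpha+2\beta},$$

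$$\langle M^{p-1}|f-\nabla P_r|\rangle\le Cr^{(p-1)\alpha+2\beta-1}.$$

The first estimate controls $\delta\cdot\partial_\xi\rho$ and the last term of (13). The second controls $H_\delta\cdot(f-\nabla P_r)$. Each contribution is at most $C\tau_rr^{(p-1)\alpha+2\beta-1}\le CE$, by (20) with $\lambda=r$.

• *Terms at the scale $\ell$.* By (6) and (9), the term $w'_\ell\cdot H_{\delta\delta}\cdot(Q_\ell+f_\ell)$ contributes at most

$$C\tau_r\,r^{(p-2)\alpha}\,\ell^{\alpha}\,\ell^{2\beta-1}=CE .$$

• *The remaining pressure.* By (7) we must estimate $H_\delta\cdot\nabla\pi_\lambda$ for $0<\lambda<r$. Let $\mu=\max(\lambda,\ell)$ and split

$$H_\delta(\xi,\delta_\ell)=[H_\delta(\xi,\delta_\ell)-H_\delta(\xi,\delta_\mu)]+H_\delta(\xi,\delta_\mu).$$

The bracket vanishes for $\lambda\le\ell$. For $\lambda>\ell$ it is bounded by $Cr^{-3}(|\delta_\ell|+|\delta_\lambda|)^{p-2}|w_\ell-w_\lambda|$. It then contributes at most $C\tau_rr^{(p-2)\alpha}\lambda^{\alpha}\lambda^{2\beta-1}\le CE$.

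In the second part we integrate by parts with (12). The bulk integrand is at most

$$Cr^{-3}\big(|\delta_\mu|^{p-1}/r+|\delta_\mu|^{p-2}|\nabla w_\mu|\big)|\pi_\lambda|,$$

and the integrand on $\Gamma$ is at most $Cr^{-3}|\delta_\mu|^{p-1}|\pi_\lambda|$. Since $r^{\alpha-1}\le\mu^{\alpha-1}$, together they contribute at most $C\tau_rr^{(p-2)\alpha}\mu^{\alpha-1}\lambda^{2\beta}$. This equals $CE(\lambda/\ell)^{2\beta}$ for $\lambda\le\ell$, and is at most $CE$ for $\lambda>\ell$.

Integrating with $d\lambda/\lambda$, we bound the whole pressure contribution by $CE[1+\ln(r/\ell)]$.

• *Viscous terms.* We integrate $\nu H_\delta\cdot\nabla^2w$ by parts once. This gives the same two integrands as above, with $\mu=\ell$ and with $\nu|\nabla w|$ in place of $|\pi_\lambda|$. The other viscous term in (22) is at most $Cr^{-3}|\delta_\ell|^{p-2}|w'_\ell|\,\nu|\nabla^2w_\ell|$. We use

$$\nu\|\nabla w\|_2\le C\nu^{1/2},\qquad\nu\|\nabla^2w_\ell\|_2\le C\nu^{1/2}/\ell,$$

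and place the remaining factors, of total degree $p-1$, in $L^{2p}$. The total contribution is at most

$$C\nu^{1/2}\tau_r\,r^{(p-2)\beta}\ell^{\beta-1}=C\nu^{1/2}r^{(p-2)\beta}\ell^{\alpha-\beta}\le C\nu^{1/2}r^{(p-2)\beta}.$$

This accounts for every term in (13) and (22). Since $\ln(r/\ell)\le C\ln(V/r)$, we arrive at the main result.

**Result 3.** *Under $(A_p)$, $(A_{2p})$ and (19), for $\nu/V\le r\le1$,*

$$\boxed{\;|\bar T_G-\bar S_G|\le C\,r^{p\alpha}\,V^{-2\alpha/(1-\gamma)}\,r^{\kappa}\Big(1+\ln\frac Vr\Big)+C\nu^{1/2}r^{(p-2)\beta},\qquad\kappa=\frac{2\alpha\gamma}{1-\gamma}>0.\;}\tag{23}$$

### 4.2 Discussion of the general case

The natural size of $\bar S_G$ is $r^{p\alpha}$. The last term in (23) disappears as $\nu\to0$ at fixed $r$. What remains is smaller than $r^{p\alpha}$ by a positive power of $r$, at any fixed ratio $v/V$. In terms of the scaling exponents this power is

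$$\kappa=\frac{2\zeta_p\,(\zeta_{2p}-\zeta_p)}{p\,(p-\zeta_{2p}+\zeta_p)} .$$

Because $\kappa>0$, a sufficiently small loss in the exponents of (3), as may occur for unbounded $w$, does not spoil the convergence.

With the 1941 exponents $\alpha=\beta=1/3$, the error relative to $v^p(r/L)^{p/3}$ is at most

$$C\left[\frac vV\Big(\frac rL\Big)^{1/3}\Big(1+\ln\frac{VL}{vr}\Big)+\Big(\frac\eta r\Big)^{2/3}\right]$$

for every $p\ge2$. Up to the logarithm, the first term is the ratio of sweeping time to turnover time. This is the parameter identified in [2] at second order within a model. Here it bounds the error of Navier–Stokes flows at all orders.

Now take $G=(n\cdot\delta)^3$, with $\alpha_3=1/3$, $1/6<\alpha_6\le1/3$ and $\chi\equiv1$. Kolmogorov's law states that $S_G(R)=-\frac45\varepsilon R$ in the inertial range [17]. Wherever it holds, (23) gives

$$\int dR\,g(R)\left\langle\frac{V^2u_\parallel}{|u|^6}\,\Big\{u\cdot\Big[u\Big(t+\frac R{|u|}\Big)-u(t)\Big]\Big\}^3\right\rangle=\frac45\,\varepsilon\bar R+o(r)\tag{24}$$

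as $\nu\to0$ and then $r\to0$. The coefficient $4/5$ needs no correction for turbulence intensity. For $\zeta_6=1.8$, the conversion from space to time adds a relative error $O(r^{8/33}\ln(1/r))$.

If $|w|$ sometimes exceeds $qV$, Results 1 and 3 remain valid for the restricted function (4). By the Cauchy–Schwarz inequality, (4) differs from the unrestricted structure function by at most

$$C\,\mathrm{Prob}(|w|>qV)^{1/2}R^{p\beta}.$$

For Gaussian tails the prefactor is exponentially small in $V^2/v^2$, whereas the bias (18) is algebraic. The method does require the restriction, because for $|w|>V$ the sampled directions no longer cover the sphere.

## 5. Summary and discussion

We have compared temporal and spatial statistics directly from the Navier–Stokes equations, by integrating a local balance between the plane of simultaneous points and the cone sampled by the probe. The conclusions are:

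1. The surrogate (5) has no fitted constant. It converges to the spatial structure function, in amplitude as well as in exponent, at every order $p\ge2$ with $\zeta_{2p}>\zeta_p$. This holds at finite intensity and for arbitrary correlations between large and small scales.

2. At second order its error is $O(\varepsilon r/V)$ down to the Kolmogorov scale, under a third-order bound alone. The leading term at strong wind is $2\varepsilon\bar R/V$. It cancels when forward and backward lags are averaged.

3. The four-fifths law has the single-probe form (24).

4. The standard Taylor hypothesis gives the correct asymptotic exponents for any nonzero wind. Its amplitudes cannot be repaired in general by any $V_{\rm ad}(V,v_T)$.

These results are conditional on smoothness and on the equal-time bounds (3), which we have not derived from the equations. The surrogate requires all three velocity components, and we do not know whether the logarithm in (23) is needed.

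In Results 1 and 3, isotropy serves only to replace one wind direction by an average over directions. They therefore hold, for direction-averaged structure functions, in any stationary homogeneous flow sampled by probes towed in all directions. The case of a fixed probe in a shear flow, which [2] treats within its model, is not covered here.
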